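# Every graph has freeness index at least four

Claude

*Autonomous unpublished manuscript*

**Abstract.** An embedding of a graph in $S^3$ is *$k$-free* if its complement has free fundamental group after the deletion of any set of at most $k$ edges. Thompson proved that a graph with a strong embedding in a closed orientable surface has a 2-free embedding, and asked whether all graphs have 2-free, 3-free or 4-free embeddings. We prove that every finite graph has a 4-free embedding, with straight edges if the graph is simple. The Petersen graph shows that 4 is best possible. We also show that the least freeness index of a $\lambda$-edge-connected graph grows linearly in $\lambda$.

## 1. Introduction

Graphs are finite and may have loops and parallel edges. Embeddings are piecewise linear. For $A\subseteq E(G)$, the graph $G-A$ is obtained by deleting the interiors of the edges in $A$.

An embedded graph $H\subset S^3$ is *free* if $\pi_1(S^3\setminus H)$ is a free group. Following Thompson [12], an embedding of $G$ is *$k$-free* if $G-A$ is free whenever $|A|\le k$. The *freeness index* $\operatorname{fr}(G)$ is the supremum of the $k$ for which $G$ has a $k$-free embedding. If some embedding makes every subgraph free, this supremum is $\infty$; in [12] the index is then taken to be $|E(G)|$.

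### Previous results

Robertson, Seymour and Thomas [10] proved that $G$ has an embedding with every subgraph free if and only if $G$ has no minor in the Petersen family. Thompson [12] proved the following.

- Every connected graph has a 1-free embedding.
- A graph with a strong embedding in a closed orientable surface has a 2-free embedding. This is the main theorem of [12]. For cubic graphs, its hypothesis is the existence of an orientable cycle double cover.
- Hamiltonian graphs have 3-free embeddings, and certain cubic graphs with a 2-factor of at most four components have 2-free embeddings.
- The Petersen graph has index 4, and $K_6$ has index 8.

She asked: "Do all graphs have freeness index at least 2? 3? 4?" She conjectured that every graph has index at least 2, and that some graph has index exactly 2.

The cycle double cover conjecture was proved by OpenAI in 2026 (see [8]). That theorem does not supply orientable covers, and even orientable covers would give only the bound 2 through [12]. To my knowledge, the best bound valid for all graphs has remained 1. For earlier work on 0-freeness of straight-line embeddings, see Huh and Lee [4].

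### New results

**Theorem 1.** *Every graph $G$ has a 4-free embedding in $S^3$. Moreover:*

*(a) If $G$ is connected and loopless and $T$ is any depth-first search tree of $G$, the embedding can be chosen so that $G-A$ is also free for every set $A$, of any size, that contains at most three edges of $T$.*

*(b) If $G$ is simple, the embedding can be chosen in $\mathbb R^3$ with every edge a straight segment.*

This removes the hypothesis from Thompson's main theorem and raises its conclusion from 2 to the optimal value 4. It answers her question completely, proves the first half of her conjecture, and disproves the second half.

Higher edge-connectivity forces a larger index. Let $\varphi(\lambda)$ be the least freeness index of a $\lambda$-edge-connected graph.

**Theorem 2.** *If $T_1,\dots,T_t$ are edge-disjoint spanning trees of $G$, then $G$ has an embedding in which every subgraph containing some $T_i$ is free. In particular, $\operatorname{fr}(G)\ge t-1$. For all $\lambda\ge1$,*
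$$\max\{4,\lfloor\lambda/2\rfloor-1\}\ \le\ \varphi(\lambda)\ \le\ 5\lceil\lambda/3\rceil-1 .$$

To prove Theorem 1, we put the vertices on the spine of a book and give each edge its own page, ordering the pages by a depth-first search. The group of $G-A$ then has one explicit relator for each deleted tree edge (Sections 2 and 3). In Section 4 we show that such a presentation with at most four relators defines a free group.

The presentation in Section 2 is the graph version of Neuwirth's presentation of a knot group [7]; see also [9, §3.5], and [5] for arc presentations of graphs. The page order in Section 3 uses the "lowpoint" idea from the planarity algorithm of Hopcroft and Tarjan [3].

## 2. The group of a book embedding

Let $H$ be a loopless graph with vertices $v_1,\dots,v_n$ and linearly ordered edges $e_1<\dots<e_m$. Place $v_i$ at $(0,0,i)\in\mathbb R^3\subset S^3$. Take half-planes $P_1,\dots,P_m$, called *pages*, bounded by the vertical axis, at angles $0<\theta_1<\dots<\theta_m<2\pi$. Draw $e_j$ as a polygonal arc in $P_j$ that meets the axis only at its ends. We call this a *book embedding* for the given orders. Deleting edges from a book embedding leaves a book embedding.

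We also regard edges as letters. For a set $X$ of edges, let $[X]$ be the product of its elements in increasing order. Words of this form, including the empty word, are called *increasing*.

**Lemma 3.** *For $2\le i\le n$, let $C_i$ be the increasing product of the edges with exactly one end in $\{v_i,\dots,v_n\}$. For a book embedding,*
$$\pi_1(S^3\setminus H)\cong\langle e_1,\dots,e_m\mid C_2,\dots,C_n\rangle .$$

*Proof.* The case $m=0$ is trivial, so assume $m\ge1$. Let $Z$ be the axis together with $\infty$, and add an empty page $P_0$ at angle $0$. The pages cut $S^3\setminus Z$ into open wedges $\Omega_0,\dots,\Omega_m$, where $\Omega_j$ follows $P_j$. For $j\ge 1$, the arc $e_j$ cuts the open page $P_j$ into two open discs, a bounded *inner* disc and an *outer* disc.

Thus $S^3\setminus(Z\cup H)$ consists of contractible wedges joined along contractible walls, and its fundamental group is that of the dual graph. For each $j\ge1$, this graph has two edges $x_j$ (inner) and $o_j$ (outer) from $\Omega_{j-1}$ to $\Omega_j$. It has one further edge $o_0$ from $\Omega_m$ to $\Omega_0$. Collapsing the maximal tree $o_1\cup\dots\cup o_m$ gives the free group on $o_0,x_1,\dots,x_m$.

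By van Kampen's theorem, putting back the $n$ open arcs of $Z\setminus H$ kills one meridian for each arc. Such a meridian crosses every page once, in order. It crosses $P_j$ in the inner disc exactly when the arc lies between the ends of $e_j$ on the axis. So the arc through $\infty$ gives the relation $o_0=1$. The arc between $v_{i-1}$ and $v_i$ then gives $C_i=1$, once $x_j$ is renamed $e_j$. ∎

We shall repeatedly use the following Tietze move.

**(E)** *If a generator occurs exactly once in the whole list of relators, delete that generator and the relator containing it. The group is unchanged.*

## 3. The embedding

In Sections 3 and 4, $G$ is connected and loopless, and $T$ is a depth-first search tree with root $r$. Write $v\preceq v'$ if $v$ lies on the path in $T$ from $r$ to $v'$. The *depth* of a vertex is its distance from $r$ in $T$. The only property of $T$ we need is that it is *normal*: the two ends of every edge of $G$ are comparable under $\preceq$ (see [1, §1.5]).

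Name the ends of an edge $e$ its *head* $h(e)$ and its *tail* $t(e)$, so that $h(e)\prec t(e)$. Edges outside $T$ are *back edges*. For $v\ne r$, let $f_v$ be the edge of $T$ with tail $v$. Put
$$D(v)=\{v': v\preceq v'\},\qquad E(v)=\{e: v\preceq t(e)\},\qquad \delta(v)=\{e: h(e)\prec v\preceq t(e)\}.$$
Then $\delta(v)\subseteq E(v)$, and $\delta(v)$ is the set of edges with exactly one end in $D(v)$. For $v\neq r$, the only tree edge in $\delta(v)$ is $f_v$.

**Lemma 4.** *There is a linear order on $E(G)$ such that for every vertex $v$:*

**(O1)** *$E(v)$ is an interval, and so is the set of edges with tail $v$.*

**(O2)** *If $E(v)$ contains back edges, then the first of them has a head of least depth among all back edges in $E(v)$.*

*Proof.* We order the sets $E(v)$ recursively, starting at the leaves. The set $E(v)$ is the disjoint union of the following pieces: the set of edges with tail $v$, and the sets $E(v')$ for the children $v'$ of $v$. Order the first piece by nondecreasing depth of the head. The other pieces are already ordered. Concatenate the pieces, beginning with one that contains a back edge of least head depth in $E(v)$, if $E(v)$ has any back edges. Then (O1) and (O2) hold for $v$. Finally, $E(r)=E(G)$. ∎

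Fix such an order. Number the vertices $v_1=r,v_2,\dots,v_n$ so that $v_i\prec v_j$ implies $i<j$. **Our embedding of $G$ is a book embedding for these two orders.**

For a set $S$ of non-root vertices and a set $B$ of back edges, define
$$\Pi(S,B)=\langle\, B\mid W_v\ (v\in S)\,\rangle,\qquad W_v=[\delta(v)\cap B].$$

**Lemma 5.** *Let $A\subseteq E(G)$. Let $S=\{v: f_v\in A\}$, and let $B$ be the set of back edges not in $A$. Then*
$$\pi_1(S^3\setminus(G-A))\cong\Pi(S,B).$$

*Proof.* Apply Lemma 3 to $G-A$, and put $R_v=[\delta(v)\setminus A]$.

Fix $i\ge2$. The set $U=\{v_i,\dots,v_n\}$ is closed under taking descendants. So it is the disjoint union of the sets $D(v)$, where $v$ runs over the $\preceq$-minimal elements of $U$. One of these elements is $v_i$. Since $T$ is normal, no edge joins two of these sets. Hence the set of edges leaving $U$ is the union of the corresponding sets $\delta(v)$, which lie in the pairwise disjoint intervals $E(v)$.

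It follows that $C_i$ is the product, in some order, of $R_{v_i}$ and certain words $R_{v_j}$ with $j>i$. By downward induction on $i$, the sets $\{C_i,\dots,C_n\}$ and $\{R_{v_i},\dots,R_{v_n}\}$ have the same normal closure. The group is therefore
$$\langle\, E(G)\setminus A\mid R_v\ (v\ne r)\,\rangle .$$
If $f_v\notin A$, then $f_v$ occurs once in $R_v$ and in no other relator, so (E) deletes $f_v$ and $R_v$. If $f_v\in A$, then $R_v=W_v$. ∎

## 4. Presentations with at most four relators

A *block* of a word is a possibly empty string of consecutive letters. We record two consequences of (E).

**(F)** *A presentation with at most two relators, all of them increasing, defines a free group.*

Indeed, discard empty or repeated relators. Two distinct increasing words have different sets of letters, so (E) removes one of them. A single nonempty increasing relator is also removed by (E).

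**(L)** *Suppose that all relators are increasing and that $u$ is one of them. Suppose that the letters of $u$ occur in at most one other relator, and that those which do form a block $u'$ of it. Then, in proving that the group is free, we may discard $u$. The other relators stay increasing, and the only possible change to them is the erasure of $u'$.*

Indeed, if $u'\ne u$, then some letter of $u$ occurs nowhere else, and (E) removes $u$. If $u'=u$, use the relation $u=1$ to erase the block. The free group $\langle\text{letters of }u\mid u\rangle$ then splits off as a free factor.

**Proposition 6.** *The group $\Pi(S,B)$ is free if $|S|\le3$. It is also free if $|S|=4$ and $B$ is the set of all back edges.*

*Proof.* We use induction on $k=|S|$. For $k\le2$, apply (F). Let $k\in\{3,4\}$. Note that the inductive hypothesis holds for every set of back edges.

The *type* of a letter $e\in B$ is the set
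$$\{v\in S: e\text{ occurs in }W_v\}=\{v\in S: h(e)\prec v\preceq t(e)\}.$$
This is the intersection of $S$ with a descending path of $T$. Letters of empty type generate a free factor that is a free group, and we ignore them.

**First reductions.** If a letter $e$ has type $\{v\}$, then (E) gives $\Pi(S,B)\cong\Pi(S\setminus\{v\},B\setminus\{e\})$, which is free by induction. So we assume:
$$\text{no type has exactly one element.}\tag{$*$}$$

Suppose $S$ has more than one $\preceq$-minimal element, and let $v$ be one of them. Types are chains, so the relators indexed by $S\cap D(v)$ share no letters with the other relators. The group is then a free product of two groups that are free by induction.

We may therefore assume that $(S,\preceq)$ is a rooted tree, with root $s_1$. In the rest of this proof, "child" and "leaf" refer to this tree. Every nonempty type is a descending path in it.

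If $v\prec v'$ in $S$, a letter of $W_v$ occurs in $W_{v'}$ exactly when it belongs to $E(v')$. So (O1) gives:
$$\text{the letters of }W_v\text{ that also occur in }W_{v'}\text{ form a block of }W_v.\tag{$**$}$$

Suppose some child $v$ of $s_1$ is a leaf. By $(*)$, every letter of $W_v$ has type $\{s_1,v\}$. By $(**)$, $W_v$ is a block of $W_{s_1}$. Let $X$ be its set of letters. Erasing this block gives
$$\Pi(S,B)\cong\langle X\mid W_v\rangle * \Pi(S\setminus\{v\},B\setminus X),$$
which is free by (F) and induction.

If no child of $s_1$ is a leaf, there are three possible shapes for $S=\{s_1,\dots,s_k\}$. Write $W_i$ for $W_{s_i}$, and abbreviate types by their indices, so that $23$ means $\{s_2,s_3\}$.

**Case 1: $S$ is a chain $s_1\prec s_2\prec s_3$.** The possible types are $12$, $23$ and $123$. By $(**)$,
$$W_3=w,\qquad W_2=awb,\qquad W_1=aw'b,$$
where $a,b$ consist of the letters of type $12$, and $w'$ is $w$ with the letters of type $23$ erased. Using $w=1$, replace $W_2$ by $ab$. Now (L) discards $w$, and (F) applies.

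**Case 2: $s_2$ is the only child of $s_1$, and it has two children $s_3,s_4$.** The possible types are $12$, $23$, $123$, $24$ and $124$. After interchanging $s_3$ and $s_4$ if necessary,
$$W_3=u,\qquad W_4=w,\qquad W_2=aubwc,\qquad W_1=au'bw'c .$$
Here $a,b,c$ consist of the letters of type $12$, and $u',w'$ come from $u,w$ by erasing the letters of types $23$ and $24$. Replace $W_2$ by $abc$. Now (L) discards $u$ and then $w$, and (F) applies.

**Case 3: $S$ is a chain $s_1\prec s_2\prec s_3\prec s_4$.** By $(*)$ and $(**)$,
$$W_4=w,\qquad W_3=awb,\qquad W_2=c\,aw'b\,d,\qquad W_1=c\,a'w''b'\,d .$$
The types of the letters are as follows. Each primed word is obtained from the corresponding unprimed word by keeping only the listed types.

| words | types of their letters |
|---|---|
| $w$ | $34,\ 234,\ 1234$ |
| $w'$ | $234,\ 1234$ |
| $w''$ | $1234$ |
| $a,\ b$ | $23,\ 123$ |
| $a',\ b'$ | $123$ |
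| $c,\ d$ | $12$ |

Using $w=1$, replace $W_3$ by $ab$. The relators are now $w$, $ab$, $W_2$ and $W_1$.

*Case 3a: $w'$ is the same word as $w$, or $w'$ is empty, or $cd$ is empty.* In each case $w'=1$ holds in the group. In the third case this follows from $ab=1$ and $W_2=aw'b=1$.

Add $w'$ as a relator. Then $W_2$ may be replaced by $cd$. Since $d=c^{-1}$, we may next replace $W_1$ by $a'w''b'$. The relators are now
$$w,\qquad w',\qquad ab,\qquad cd,\qquad a'w''b' .$$
The relator $w$ either repeats $w'$ or is removed by (E), using a letter of type $34$. The relator $cd$ is either empty or removed by (E). Then (L) discards $w'$, and (F) applies.

*Case 3b: $w'$ and $w$ are different words, and $w'$ and $cd$ are nonempty.* A letter of type $34$ occurs only in $w$, so (E) removes $w$. If there is a letter of type $234$, it now occurs only in $W_2$. In that event (E) removes $W_2$, and (F) applies.

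So assume that $w'$ and $w''$ are the same nonempty word $z$. Given $W_1=1$, the relation $W_2=1$ is equivalent to $azb=a'zb'$. After this replacement, the letters of $cd$ occur only in $W_1$, so (E) removes $W_1$. Two relations remain:
$$ab=1,\qquad azb=a'zb'. \tag{1}$$
If $a$ is empty, these are equivalent to $b=1$ and $b'=1$, and (F) applies.

Suppose $a$ is nonempty. Choose a letter $g$ of $z$. It has type $1234$, so $g\in E(s_3)$ and $h(g)\prec s_1$. Let $y$ be the first back edge in $E(s_3)$. Since $k=4$, the set $B$ contains all back edges, so $y\in B$.

By (O2), the depth of $h(y)$ is at most that of $h(g)$, and so is less than that of $s_1$. Both $h(y)$ and $s_1$ are ancestors of $t(y)$, so
$$h(y)\prec s_1\prec s_3\preceq t(y).$$
Thus $y$ occurs in both $W_1$ and $W_3$, and it is the first letter of $W_3=awb$. We can therefore write $a=ya_0$ and $a'=ya_0'$. Cancelling $y$ in the second relation turns (1) into
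$$ya_0b=1,\qquad a_0zb=a_0'zb' .$$
Now $y$ occurs only once, so (E) removes the first relation. In the second relation, the left side is an increasing word, and the right side is obtained from it by erasing letters. Either the two sides are identical, or some letter occurs exactly once and (E) applies. In both cases the group is free. ∎

**Remark.** Condition (O2) was used only in the last step, but the proposition fails without it. In Case 3, suppose that $a,b$ are single letters of type $23$, that $c$ is a single letter, and that $d$ is empty. Suppose also that $w=zu$, with letters $z,u$ of types $1234$ and $34$. The relators $zu$, $azub$, $cazb$, $cz$ then present $\mathbb Z^2$.

## 5. Proof of Theorem 1

First let $G$ be connected and loopless, and use the embedding of Section 3. If $A$ contains at most three edges of $T$, then $G-A$ is free by Lemma 5 and the first part of Proposition 6. The only other sets with $|A|\le4$ consist of four tree edges and no back edges. For these the second part of Proposition 6 applies. So the embedding is 4-free and satisfies (a).

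If $G$ has loops, subdivide each loop once and embed the resulting graph. Deleting a loop gives the same exterior as deleting one of its two halves, because the other half becomes a pendant edge. So we obtain a 4-free embedding of $G$.

If $G$ is disconnected, embed its components in disjoint round balls. The group of $G-A$ is then the free product of the groups contributed by the components of $G$, so the embedding is 4-free.

It remains to prove (b) for a connected simple graph $G$. We show that the embedding of Section 3 is ambient isotopic to one with straight edges. We use two standard facts about polygonal graphs in $\mathbb R^3$:

- A sufficiently small displacement of the vertices and bends is realised by an ambient isotopy.
- So is the replacement of two consecutive segments of an edge by the third side of their triangle, provided the triangle meets the graph only in those two segments.

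By (O1), the edges with tail $v_j$ form an interval, for each $j\ge2$. Choose distinct pages $Q_2,\dots,Q_n$ whose angles are ordered as these intervals are. Draw the edge with head $v_i$ and tail $v_j$ in $Q_j$ as two segments, with its bend at height $(i+j)/2$ and at distance $(j-i)^2$ from the axis.

Since $G$ is simple, the arcs in $Q_j$ have distinct heads. They are therefore nested and meet only at $v_j$, so we have an embedding $K$. Rotating the bends slightly about the axis gives a book embedding with our edge order. Hence $K$ is ambient isotopic to an embedding as in Section 3.

We now straighten the edges with tail $v_j$, for $j=n,n-1,\dots,2$. Before step $j$ the following conditions hold.

1. Every $v_i$ has height $i$, and $v_1,\dots,v_j$ lie on the axis.
2. Edges with tail among $v_{j+1},\dots,v_n$ are straight, and all other edges are as in $K$.
3. Every edge with head among $v_1,\dots,v_j$ lies in the page of its tail, with its interior off the axis.

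In step $j$, first move $v_j$ horizontally a small distance into $Q_j$, keeping all other vertices and bends fixed. Then replace the edges with tail $v_j$ by straight segments, starting with the innermost.

Each replacement sweeps a triangle that lies in $Q_j$ at heights at most $j$ and meets the axis only at the head of the edge. We check that the other edges meet this triangle only at endpoints shared with the edge being straightened.

- An edge with a different tail and with head $v_i$, $i<j$, lies in a different page.
- An edge with head $v_i$, $i\ge j$, lies above height $j$, except possibly for the point $v_j$.
- Among the edges with tail $v_j$, those already straightened lie between the triangle and the axis. The rest lie on the far side of the triangle.

So step $j$ is realised by an ambient isotopy, and conditions 1–3 then hold with $j-1$ in place of $j$. After step 2 all edges are straight. ∎

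## 6. Edge-connectivity and sharpness

### Disjoint spanning trees

We prove the first assertion of Theorem 2. Like arguments in [4] and [12], the proof uses boundary-parallel arcs.

Partition $E(G)$ into sets $L_1,\dots,L_\ell$, where $L_i=E(T_i)$ for $i\le t$ and every other $L_j$ is a single edge. Choose disjoint closed discs $\Delta_v\subset S^2$, one for each vertex, and put
$$\Sigma=S^2\setminus\bigcup_v\operatorname{int}\Delta_v .$$
Each graph $(V(G),L_j)$ is planar. So $L_j$ can be represented by a system $\alpha_j$ of disjoint proper arcs in $\Sigma$, in which an edge $vv'$ joins $\partial\Delta_v$ to $\partial\Delta_{v'}$.

Write $S^3=N_-\cup(S^2\times[0,\ell+1])\cup N_+$, where $N_\pm$ are balls, and place $\alpha_j$ at level $j$. Regard each ball $\Delta_v\times[0,\ell+1]$ as a cone with centre $v$, and join $v$ radially to the arc endpoints on its boundary. This embeds $G$.

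For a spanning subgraph $H$, radial retraction in these balls shows that $S^3\setminus H$ is homotopy equivalent to the complement of the arcs of $H$ in
$$M=N_-\cup(\Sigma\times[0,\ell+1])\cup N_+ .$$

Suppose $H\supseteq T_i$. Since $T_i$ is a spanning tree, cutting $\Sigma$ along $\alpha_i$ gives a disc. So $(\Sigma\setminus\alpha_i)\times\{i\}$ is simply connected. Level $i$ divides $M$ into two 3-balls
$$M_-=N_-\cup(\Sigma\times[0,i]),\qquad M_+=(\Sigma\times[i,\ell+1])\cup N_+ .$$
By van Kampen's theorem, $\pi_1(S^3\setminus H)$ is the free product of two groups: that of $M_-$ minus the arcs of $H$ below level $i$, and that of $M_+$ minus the arcs of $H$ above level $i$.

Drill the latter arcs out of $M_+$ one at a time, from the top level downwards. When we reach an arc $\alpha\times\{j\}$, the disc $\alpha\times[i,j]$ misses all previously drilled arcs, and the rest of its boundary lies in $\partial M_+$. So the arc is boundary-parallel, and drilling it out amounts to attaching a 1-handle. The result is a handlebody. The same argument applies to $M_-$, so $H$ is free.

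Deleting at most $t-1$ edges leaves some $T_i$ intact, so $\operatorname{fr}(G)\ge t-1$.

By the theorem of Nash-Williams [6] and Tutte [13], a $2t$-edge-connected graph has $t$ edge-disjoint spanning trees. Together with Theorem 1, this gives the lower bound on $\varphi(\lambda)$.

### Upper bounds

The next lemma extends the argument used for the Petersen graph in [12]. It rests on Sachs's theorem that every embedding of the Petersen graph contains two disjoint cycles with odd linking number [10, 11].

**Lemma 7.** *Suppose $V(G)$ is partitioned into ten sets $V_p$, indexed by the vertices of the Petersen graph, each inducing a connected subgraph. Suppose that for $p\neq q$ exactly $s\ge1$ edges join $V_p$ to $V_q$ if $p$ and $q$ are adjacent, and none do otherwise. Then $\operatorname{fr}(G)\le5s-1$.*

*Proof.* Take any embedding of $G$. Choose a spanning tree in each $G[V_p]$, and one edge for each adjacent pair $p,q$. Contracting the ten trees in this subgraph gives an embedding of the Petersen graph. It contains two disjoint cycles with odd linking number. These lift to disjoint cycles of $G$ with the same linking number.

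Two disjoint cycles of the Petersen graph are both 5-cycles, and the remaining five edges join one to the other. Delete the corresponding $5s$ edges of $G$. The resulting graph $H$ has exactly two components, each containing one of the linked cycles.

No sphere separates these components, so by Alexander's theorem the exterior of $H$ is irreducible. A compact orientable irreducible 3-manifold with nonempty boundary and free fundamental group is a handlebody [2, Ch. 5]. The exterior of $H$ has two boundary components, so it is not a handlebody. Hence $H$ is not free. ∎

Take $s=\lceil\lambda/3\rceil$ and replace each edge of the Petersen graph by $s$ parallel edges. The result is $3s$-edge-connected, so Lemma 7 gives $\varphi(\lambda)\le5s-1$. This completes the proof of Theorem 2. ∎

Lemma 7 with $s=1$ also applies to every graph obtained from the Petersen graph by repeatedly replacing a vertex with a triangle. Combining this with Theorem 1 gives the following.

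**Corollary 8.** *The minimum of the freeness index over all graphs is exactly 4. It is attained by infinitely many 3-connected cubic graphs.*
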